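# A variation of McShane's identity for cone deformations of 2-bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Sakuma expressed the cusp shape of a hyperbolic 2-bridge link as a McShane-type series, and conjectured that the convergence behind their formula survives when the two tunnels become cone axes. We construct the corresponding two-parameter family of representations for every hyperbolic 2-bridge link. If all coefficients of the continued fraction of the link are at least 4, we prove the conjecture and the resulting identity for all cone angles. For an arbitrary hyperbolic 2-bridge link we prove them near the complete structure.

## 1. Introduction

McShane [M] discovered that the simple closed geodesics $\gamma$ of a complete finite-area hyperbolic once-punctured torus satisfy
$$\sum_\gamma \frac1{1+e^{l(\gamma)}}=\frac12 .$$
Bowditch extended this to quasifuchsian groups [B2], and found a version for punctured torus bundles in which the sum computes the cusp shape [B1]. Lee and Sakuma [LS] proved the analogous formula for a hyperbolic 2-bridge link $K(r)$, as conjectured in [Sa]. They also announced an identity for even Heckoid orbifolds [LS2]. Both results rest on discreteness and on small cancellation theory.

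Akiyoshi, Sakuma, Wada and Yamashita [ASWY, Preface] announced a continuous family of hyperbolic cone manifolds $M(r;\theta^-,\theta^+)$, $0\le\theta^\pm\le\pi$. The cone angles are $2\theta^-$ and $2\theta^+$ along the upper and lower tunnels, and $M(r;\pi,\pi)=S^3-K(r)$. According to Elzenaar [E], who constructs related deformations, the details have not appeared. Conjecture 9.1 of [LS] predicts that the holonomies of this family have no end invariants in the two intervals over which the series is summed; see also [ALS]. As recorded in [LS, §9], it holds at $(0,0)$ and $(\pi,\pi)$, and Tan observed that the condition is open. The difficulty elsewhere is that the holonomy is usually not discrete.

The purpose of this paper is to extend the identity of [LS] to this family. We construct the representations for every hyperbolic $K(r)$ (Theorem 2.2). We then prove the identity and the conjecture **on the whole square of cone angles** when $r=[a_1,\dots,a_n]$ has all $a_i\ge4$ (Theorems 2.3 and 8.1). To my knowledge these are the first links for which the conjecture is settled. For every hyperbolic $K(r)$ we also treat a neighbourhood of $(\pi,\pi)$, so Theorem 2.3 contains the identity of [LS]. That part is Tan's observation, except for twist knots, where an accidental parabolic must be controlled. The full conjecture remains open when some $a_i\le3$.

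The proof for $a_i\ge4$ uses no small cancellation theory, and no discreteness away from $(\pi,\pi)$. We translate the positivity of the layered triangulation [GF] into conditions on the arguments of traces, and deduce that certain semigroups contract a round disc. Contracted regions are a standard test for uniform hyperbolicity [ABY], and positive words and half-turns are used to study Bowditch's conditions in [LX, Se]. Lemma 4.2 is a version of the positivity argument of Neumann–Zagier [NZ] and Choi [C].

Section 2 states the results and Section 3 collects facts about Markoff maps. Section 4 constructs the family. Section 5 reduces the identity to a key lemma, which is proved in Sections 6 and 7. Section 8 treats end invariants, and Section 9 discusses what remains.

## 2. Statement of the main result

Let $T$ be the once-punctured torus and $\beta_s$ its simple loop of slope $s\in\hat{\mathbb Q}$. A *Markoff map* is a nonzero function $\phi:\hat{\mathbb Q}\to\mathbb C$ with two properties:

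- its values on each Farey triangle satisfy $x^2+y^2+z^2=xyz$;
- the two vertices opposite an edge with values $x,y$ have values adding up to $xy$.

These are the functions $s\mapsto\operatorname{tr}\rho(\beta_s)$ of type-preserving representations $\rho:\pi_1(T)\to SL(2,\mathbb C)$. They form a smooth complex surface. We often use the same letter for a vertex and its value.

Up to mirror image, every hyperbolic 2-bridge link is $K(r)$ with
$$r=[a_1,\dots,a_n]=\cfrac1{a_1+\cfrac1{a_2+\cdots}},\qquad n\ge2,\quad a_i\ge1,\quad a_1,a_n\ge2 .$$
Let $\sigma_1=\langle\infty,0,1\rangle,\dots,\sigma_N=\langle r_1,r_2,r\rangle$ be the chain of Farey triangles crossed by the geodesic from $\infty$ to $r$, where $r_1<r<r_2$. Put $I_1=[0,r_1]$ and $I_2=[r_2,1]$.

We call $\infty$ and $r$ the *ends* of the chain, and its other vertices *inner*. An inner vertex is *lower* if it lies in $I_1$ and *upper* if it lies in $I_2$. Each edge $e_i=\sigma_i\cap\sigma_{i+1}$ joins an upper vertex $U_i$ to a lower vertex $L_i$. We call these edges *rungs*.

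**Definition 2.1.** A Markoff map $\phi$ is *admissible* if:

1. $\phi(\infty),\phi(r)\in[0,2]$;
2. upper values lie in the open first quadrant, and lower values in the open fourth quadrant;
3. $\operatorname{Re}(U_i/L_i)\ge0$ for every rung.

The holonomy of $S^3-K(r)$ determines a Markoff map $\phi_r$ vanishing at both ends [LS, §§2, 4]. We choose the lift and the orientation so that $\phi_r$ is admissible (Lemma 4.4).

**Theorem 2.2.** *For every hyperbolic $K(r)$ there is a unique continuous family of admissible Markoff maps $\phi_\theta$, $\theta=(\theta^-,\theta^+)\in[0,\pi]^2$, such that $\phi_{(\pi,\pi)}=\phi_r$ and*
$$\phi_\theta(\infty)=2\cos(\theta^-/2),\qquad \phi_\theta(r)=2\cos(\theta^+/2).$$

Let $\rho_\theta$ be the corresponding representation. It is not discrete if $\theta^-/\pi$ or $\theta^+/\pi$ is irrational. Remark 4.5 identifies it with the holonomy of the announced cone manifold, but no proof below uses that announcement.

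Extend $\rho_\theta$, as a $PSL(2,\mathbb C)$-representation, to the $(2,2,2,\infty)$-orbifold group. Normalize it so that the peripheral generator acts by $w\mapsto w+1$. Let $P_0,\dots,P_d$ be consecutive elliptic generators whose slopes are the lower vertices $0<\dots<r_1$, as in the proof of [LS, Proposition 6.1]. Put
$$\lambda(\theta)=2\bigl(\rho_\theta(P_d)(\infty)-\rho_\theta(P_0)(\infty)\bigr).$$
This is twice the complex displacement along the cusp between the geodesic arcs of slopes $0$ and $r_1$. At $(\pi,\pi)$ it is the modulus of the cusp of the quotient orbifold $(S^3-K(r))/(\mathbb Z/2)^2$.

Let $l_s$ be the complex translation length of $\rho_\theta(\beta_s)$, with $\operatorname{Re}l_s\ge0$ and $|\operatorname{Im}l_s|\le\pi$. Set
$$\Sigma_j(\theta)=2\sum_{s\in\operatorname{int}I_j}\frac1{1+e^{l_s}}+\sum_{s\in\partial I_j}\frac1{1+e^{l_s}}\qquad(j=1,2).$$

**Theorem 2.3.** *Suppose that one of the following holds:*

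*(a) $a_i\ge4$ for all $i$, and $\theta\in[0,\pi]^2$ is arbitrary;*

*(b) $K(r)$ is any hyperbolic 2-bridge link, and $\theta$ is sufficiently close to $(\pi,\pi)$.*

*Then both series converge absolutely, $\Sigma_1(\theta)=\lambda(\theta)/2$, and*
$$\Sigma_1(\theta)+\Sigma_2(\theta)=-1+\frac{\cos(\theta^-/2)}{2\cosh\frac{l_0}2\cosh\frac{l_1}2}+\frac{\cos(\theta^+/2)}{2\cosh\frac{l_{r_1}}2\cosh\frac{l_{r_2}}2}.$$

At $\theta=(\pi,\pi)$ the last two terms vanish, and we recover Theorems 2.2 and 2.3 of [LS].

## 3. Markoff maps and contracted discs

Call a closed interval *tame* for $\phi$ if $\phi$ takes no value in $(-2,2)$ on it, and only finitely many of its slopes have $|\phi|$ below any given bound.

In this section, $\langle x,y\rangle$ is a Farey edge, $J$ is one of the two intervals it bounds, and $z$ is the opposite vertex outside $J$. We quote two results of Bowditch.

**Proposition 3.1.** *(1) [B2, Theorem 1] The vertices with $|\phi|\le2$ span a connected subgraph of the Farey graph.*

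*(2) ([B2, Proposition 3.13], [AMS, Proposition 5.2]) If $J$ is tame, then, with absolute convergence,*
$$\frac z{xy}=2\sum_{s\in\operatorname{int}J}\frac1{1+e^{l_s}}+\sum_{s\in\partial J}\frac1{1+e^{l_s}}.$$

The next two lemmas are standard.

**Lemma 3.2.** *Suppose that $|x|,|y|\ge2$ and $\epsilon=\max(|x|,|y|)-|z|>0$. Then a slope appearing at the $k$-th Farey subdivision of $J$ has $|\phi|\ge\max(|x|,|y|)+k\epsilon$. In particular $J$ is tame.*

*Proof.* We have $|xy-z|\ge\max(|x|,|y|)+\epsilon$. The two new edges satisfy the hypothesis with a gap of at least $\epsilon$. ∎

The neighbours $y_j$ $(j\in\mathbb Z)$ of a vertex $x$, taken in order, form its *fan*. If $x=2\cosh\ell\ne0,\pm2$, the Markoff relations give
$$\xi_j:=\frac{y_j}x=-i\,\frac{\sinh\zeta_j}{\sinh\ell},\qquad\zeta_j=\zeta_0+j\ell,\tag{3.1}$$
for some $\zeta_0\in\mathbb C$.

**Lemma 3.3.** *A slope with value $x\notin[-2,2]$ has a neighbourhood that is tame for all Markoff maps near $\phi$.*

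*Proof.* By (3.1), $|y_j|\to\infty$ as $|j|\to\infty$, locally uniformly in $\phi$. Apply Lemma 3.2 to $\langle y_j,y_{j+1}\rangle$ for large $|j|$. ∎

A matrix *contracts* an open round disc $\Delta\subset\hat{\mathbb C}$ if it maps $\overline\Delta$ into $\Delta$.

**Lemma 3.4.** *Let $X,Y\in SL(2,\mathbb C)$ contract a common disc, and suppose that $X$, $Y$, $XY^{-1}$ have traces $x,y,z$. Then $J$ is tame.*

*Proof.* The values on $J$ are the traces of distinct positive words in $X$ and $Y$. Both matrices shrink the hyperbolic metric of the disc by a factor $\kappa<1$. A word of length $k$ is therefore loxodromic, with multiplier of modulus at most $\kappa^k$ at its attracting fixed point. ∎

For $x\neq0$, the ratios $\xi_j=y_j/x$ satisfy $\xi_{j-1}+\xi_{j+1}=x\xi_j$ and $\xi_{j-1}\xi_{j+1}=\xi_j^2+1$. Hence
$$M_j=\begin{pmatrix}\xi_{j+1}&\xi_j\\ \xi_j&\xi_{j-1}\end{pmatrix}\in SL(2,\mathbb C),\qquad\operatorname{tr}M_j=y_j,\qquad\operatorname{tr}M_{j+1}M_j^{-1}=x .$$
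Write $M_j=Q_jR$ with $R(w)=-1/w$. Then $Q_j$ has trace zero, so it is a half-turn. Its fixed points are
$$w_j^\pm=\frac{\xi_j\pm i}{\xi_{j-1}}=\frac{\xi_{j+1}}{\xi_j\mp i},\tag{3.2}$$
where we use whichever expression is not $0/0$.

**Lemma 3.5.** *If $\pm i\in\partial\Delta$ and $w_j^\pm\in\Delta$, then $M_j$ contracts $\Delta$.*

*Proof.* The half-turn $R$ fixes $\pm i$, so it maps $\overline\Delta$ onto $E=\hat{\mathbb C}-\Delta$. In a coordinate where $Q_j$ is $w\mapsto-w$, the set $E$ is a closed Euclidean disc missing $0$. It is therefore disjoint from $Q_j(E)$. ∎

## 4. The family of representations

Put $p_0=\infty$, $p_1=0$, and $p_i=[a_1,\dots,a_{i-1}]$ for $2\le i\le n+1$. The vertices $p_1,\dots,p_n$ are the *pivots*. The *run* of $p_i$ consists of its $a_i+1$ consecutive neighbours from $p_{i-1}$ to $p_{i+1}$. Each member of the run is an end or is joined to $p_i$ by a rung. Every inner vertex that is not a pivot is an interior member of a run. No vertex is adjacent to both ends.

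Let $z_i^-\in\sigma_i$ and $z_i^+\in\sigma_{i+1}$ be the vertices opposite $e_i$. Omitting the index,
$$z^-+z^+=UL,\qquad z^-z^+=U^2+L^2.\tag{4.1}$$

Let $x$ be an inner vertex, with neighbours $y_0,\dots,y_{k+1}$ in the chain. Its rungs go to $y_1,\dots,y_k$. Each of $\langle y_0,y_1\rangle$ and $\langle y_k,y_{k+1}\rangle$ is a rung or contains an end, and at least one is a rung. The recurrence $y_{j+1}=xy_j-y_{j-1}$ gives
$$\operatorname{Im}(y_{k+1}\bar y_k)+\operatorname{Im}(y_0\bar y_1)=\operatorname{Im}x\sum_{j=1}^k|y_j|^2.\tag{4.2}$$

**Lemma 4.1.** *If $\phi$ is admissible and $z^-z^+\ne0$, then $0<\arg(U/L)<\pi/2$.*

*Proof.* Suppose that $\arg U-\arg L=\pi/2$. Admissibility puts $\arg z^\pm$ in $[\arg L,\arg U]$. Since $U^2$ and $L^2$ point in opposite directions, (4.1) shows that $\arg z^-+\arg z^+$ equals $2\arg U$ or $2\arg L$. So $z^-$ and $z^+$ both have the argument of $U$, or both have that of $L$. Then $z^-+z^+=UL$ makes $L$ or $U$ real, a contradiction. ∎

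**Lemma 4.2.** *At an admissible map, $(\phi(\infty),\phi(r))$ are local coordinates on the surface of Markoff maps.*

*Proof.* Let $\dot\phi$ be a tangent vector vanishing at both ends. Put $X=\dot\phi/\phi$ at inner vertices, and
$$d_i=X(U_i)-X(L_i),\qquad \kappa_i=\frac{U_i^2}{U_i^2+L_i^2},\qquad\Omega_i^\pm=\operatorname{Im}\bigl((X(z_i^\pm)-X(L_i))\,\bar d_i\bigr).$$
The numbers $\Omega_i^+$ and $\Omega_{i+1}^-$ are twice the signed area of the triangle $X(\sigma_{i+1})$, taken with opposite orientations. Their sum is zero, so
$$\Omega_1^++\sum_{i=2}^{N-2}(\Omega_i^-+\Omega_i^+)+\Omega_{N-1}^-=0.\tag{4.3}$$
Differentiating $z^-z^+=U^2+L^2$ gives
$$\Omega_i^-+\Omega_i^+=2\operatorname{Im}\kappa_i\,|d_i|^2,$$
and $\operatorname{Im}\kappa_i>0$ by Lemma 4.1.

For the first rung, put $u=\phi(\infty)$. Differentiating the Markoff equation on $\sigma_1$ gives
$$2u^2X(L_1)=(U_1^2-L_1^2-u^2)\,d_1.$$
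If $u=0$, then $d_1=0$ and $\Omega_1^+=0$. If $u>0$, then $X(z_1^+)=2X(L_1)+2\kappa_1d_1$, so
$$\Omega_1^+=\Bigl(\frac{\operatorname{Im}(U_1^2-L_1^2)}{2u^2}+2\operatorname{Im}\kappa_1\Bigr)|d_1|^2,$$
and the coefficient is positive. The last rung is symmetric.

Now (4.3) forces every $d_i$ to vanish. Thus $X$ is constant on $\sigma_2$. The Markoff equation has sides of degrees 2 and 3, so this constant is zero. ∎

**Lemma 4.3.** *The set of admissible maps is compact.*

*Proof.* A rung separates the two ends. By Proposition 3.1(1), it therefore has an endpoint with $|\phi|\le2$. Each of $p_1,p_2$ has two consecutive rungs, so the Markoff equation bounds its value by 6. Since $p_1$ and $p_2$ are adjacent, the admissible maps form a bounded set. Let $\phi$ be a limit of them. It satisfies Definition 2.1 with closed quadrants.

*The limit is nonzero.* Otherwise, divide each map by its largest modulus on the chain and pass to a limit. We obtain a nonzero function on the chain with values in the closed right half-plane. It satisfies $z^-+z^+=0$ at every rung and $x^2+y^2+z^2=0$ on every triangle. Every vertex is opposite some rung, so all values are purely imaginary. The second relation then makes them zero, a contradiction.

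*No inner value is zero.* If $x=0$, then $y_1=\pm iy_0\ne0$ and $y_{j+2}=-y_j$. So $y_0$ and $y_2$ are imaginary with opposite signs, which forces $k\ge2$. But then $y_1$ and $y_3$ are nonzero real numbers of opposite signs, which is impossible.

*No inner value is real.* The two terms on the left of (4.2) have weakly the same sign, so both vanish if $x$ is real. The one that comes from a rung shows that this rung has real values. Hence $\phi$ is real on a triangle, and so everywhere. But a nonzero real solution of the Markoff equation has all entries of modulus greater than 2, whereas $\phi(\infty)\in[0,2]$.

Finally, if an inner value were imaginary, condition 3 would make its neighbour along a rung real. ∎

**Lemma 4.4.** *After complex conjugation and a change of lift, if necessary, $\phi_r$ is admissible.*

*Proof.* We use Futer's theorem that the layered triangulation of $S^3-K(r)$ is geometric [GF], in the form of [LS, Proposition 5.1]. The inner values are nonzero, and the cusp triangles at $e_2,\dots,e_{N-2}$ are nondegenerate and coherently oriented. The triangle at $e_i$ has consecutive sides $L_i/(z_i^-U_i)$ and $U_i/(z_i^-L_i)$. After conjugation we may therefore assume that $\operatorname{Im}(U_i^2/L_i^2)>0$ for $2\le i\le N-2$. For $i=1$ and $i=N-1$ we have $U_i^2/L_i^2=-1$.

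A change of lift changes two signs in each triple. So we can arrange that $\arg(U_i/L_i)\in(0,\pi/2]$ for $i=1,2$.

Suppose that this holds for $i-1$ and $i$, where $i\le N-2$. At $e_i$ we can choose arguments with
$$\arg U-\tfrac\pi2\le\arg z^-\le\arg L+\tfrac\pi2,\qquad 2\arg L<\arg(U^2+L^2)<2\arg U.$$
By (4.1), both $\arg(z^+/L)$ and $\arg(U/z^+)$ lie in $(-\pi/2,\pi)$. One of these two ratios is $U_{i+1}/L_{i+1}$, whose argument lies in $(0,\pi/2]$ modulo $\pi$. Hence its argument lies in $(0,\pi/2]$, and by induction this holds at every rung.

Now (4.2) shows that upper values have positive imaginary part and lower values have negative imaginary part. Together with $\arg(U_i/L_i)\in(0,\pi/2]$, this gives conditions 2 and 3. ∎

*Proof of Theorem 2.2.* We claim that admissibility is an open condition among Markoff maps whose end values lie in $[0,2]$. By Lemma 4.1, we need only check condition 3 at a rung opposite an end with value $u=0$. There it follows, for small $u\ge0$, from
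$$U/L+L/U=u-u^2/(UL).\tag{4.4}$$
By Lemmas 4.2 and 4.3, the map $\phi\mapsto(\phi(\infty),\phi(r))$ is therefore a covering from the admissible maps to $[0,2]^2$. Take its section through $\phi_r$. ∎

**Remark 4.5.** The holonomies announced in [ASWY] form a continuous family through $\phi_r$ with end values $\pm2\cos(\theta^\pm/2)$. Their layered tetrahedra, including the two outermost ones, are coherently oriented (see [LS, §9]). By (4.4) this selects the plus signs. By Lemma 4.2 that family is then $\phi_\theta$.

## 5. Proof of Theorem 2.3

**Key Lemma 5.1.** *Under (a) or (b), the intervals $I_1$ and $I_2$ are tame for $\phi_\theta$.*

Each of $\sigma_2,\dots,\sigma_{N-1}$ has one edge that is not a rung, which we call a *side edge*. The side edges are the edges joining consecutive inner members of a run. The intervals they cut off tile $I_1$ and $I_2$.

*Proof of Theorem 2.3, assuming Key Lemma 5.1.* To an edge $\langle x,y\rangle$ of a triangle $\langle x,y,z\rangle$, attach the number $z/(xy)$. By Proposition 3.1(2), $\Sigma_j$ converges absolutely and equals the sum of these numbers over the side edges in $I_j$. By [LS, Lemma 4.1], the numbers for $I_1$ are the differences $\rho_\theta(P_k)(\infty)-\rho_\theta(P_{k-1})(\infty)$. Hence $\Sigma_1=\lambda/2$.

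The three numbers of a triangle add up to 1, and so do the two numbers of a rung. Summing over $\sigma_2,\dots,\sigma_{N-1}$ gives
$$\Sigma_1+\Sigma_2+\Bigl(1-\frac{\phi_\theta(\infty)}{\phi_\theta(0)\phi_\theta(1)}\Bigr)+\Bigl(1-\frac{\phi_\theta(r)}{\phi_\theta(r_1)\phi_\theta(r_2)}\Bigr)=1.$$
Inner values have positive real part, so they equal $2\cosh(l_s/2)$. This gives the stated formula. ∎

## 6. Proof of Key Lemma 5.1 in case (a)

Let $\phi$ be admissible, and write $\zeta=\zeta'+i\zeta''$ for real and imaginary parts. Complex conjugation exchanges the roles of upper and lower vertices, so each statement below has a mirror version.

Let $x$ be an upper pivot with run $y_0,\dots,y_m$. Write $x=2\cosh\ell$, where $\ell=a+ib$, $a>0$ and $0<b<\pi/2$. For $0\le j\le m$, the ratio $\xi_j$ lies in the closed fourth quadrant. So $\sinh\zeta_j=i\xi_j\sinh\ell$ has nonnegative imaginary part. As $b<\pi/2$, we may normalize
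$$0\le\zeta_0''<\zeta_1''<\dots<\zeta_m''\le\pi.\tag{6.1}$$
Reversing the run replaces $\zeta_j$ by $\pi i-\zeta_{m-j}$.

For the rest of this section, assume that all $a_i\ge4$. In particular $m\ge4$.

**Lemma 6.1.** *(1) $b\le\pi/4$, $\sinh a\le\sin b$, $|x|\le2$, $\operatorname{Re}x\ge\sqrt2$, $\arg x\le\pi/6$ and $|x^2/4-1|\le1$.*

*(2) $\zeta_0'\le0\le\zeta_m'$ and $\zeta_m''\ge\pi-2b$.*

*Proof.* (1) The bound on $b$ follows from (6.1). Recall that $|\sinh\zeta|^2=\sinh^2\zeta'+\sin^2\zeta''$. For $j=1,3$ we have $\sin\zeta_j''\ge\sin b$, and for one of these indices $|\zeta_j'|\ge a$. For that index, $|y_j|\ge|x|$. The rung $\langle x,y_j\rangle$ has an endpoint of modulus at most 2, so $|x|\le2$. Equivalently, $\sinh a\le\sin b$.

The other bounds follow from $\operatorname{Re}x=2\cosh a\cos b$, $\tan\arg x=\tanh a\tan b$ and $x^2/4-1=\sinh^2\ell$.

(2) Part (1) gives
$$|\tanh\ell|^2=\frac{\sinh^2a+\sin^2b}{\sinh^2a+\cos^2b}\le2\sin^2b\le\sin^22b,\qquad\tan\arg\tanh\ell=\frac{\sin2b}{\sinh2a}\ge\frac1{\sqrt3}.$$
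The vertex $y_0$ is an end or a lower pivot. So $|y_0|\le2$, and $y_0$ lies in the sector $-\pi/6\le\arg\le0$. Hence $\sinh\zeta_0=\frac i2y_0\tanh\ell$ has modulus at most $\sin2b$ and nonpositive real part.

Since $\zeta_0''\le\pi-4b$, we obtain $\zeta_0''\le\min(2b,\pi-4b)\le\pi/3$, and then $\zeta_0'\le0$. Reverse the run to get the claims about $\zeta_m$. ∎

After possibly reversing the run, a side edge at $x$ has the form $\langle x,q\rangle$, where $p=y_m$ is a lower pivot and $q=y_{m+1}$. The vertex $z=y_{m+2}$ divides the interval of this edge in two. The run of $p$ begins with upper vertices $q_0=x$, $q_1=q$, $q_2$, $q_3$. Put $\alpha=\arg x$ and $\gamma=-\arg p$. Both lie in $(0,\pi/6]$.

**Lemma 6.2.** *We have $\arg q>\arg x$ and $\operatorname{Re}(x\bar q)>|p|$.*

*Proof.* The ratios $q/x$ and $y_{m-1}/x$ are
$$\frac p2\pm\sqrt Z,\qquad Z=\frac{p^2}4-1-\frac{p^2}{x^2},$$
and $y_{m-1}/x$ has negative imaginary part.

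Suppose that $\arg q\le\arg x$. The relation $pq_j=q_{j-1}+q_{j+1}$ gives $\arg q_2\le\arg q_1-\gamma$, and then $\arg q_3\le\arg q_2-\gamma$. So $\gamma<\pi/12$, and $\operatorname{Re}(p^2/x^2)>0$. Since $|p|\le2$,
$$(\operatorname{Im}\sqrt Z)^2\ge-\operatorname{Re}Z>1-\tfrac14\operatorname{Re}(p^2)\ge\tfrac12(\operatorname{Im}p)^2.$$
One of the two ratios therefore has positive imaginary part. It must be $q/x$, a contradiction.

Thus $\arg q>\arg x$, and $q/x=p/2+\sqrt Z$ with $\operatorname{Im}\sqrt Z>0$. Since $\alpha+2\gamma\le\pi/2$, we have $\sin2(\alpha+\gamma)\ge\sin2\gamma$. Hence
$$|x|^2\operatorname{Im}Z\ge|p|^2\bigl(1-|x|^2/4\bigr)\sin2\gamma\ge0.$$
Also $|Z|\le1+2=3$, so $\operatorname{Re}\sqrt Z\ge\operatorname{Im}Z/(2\sqrt3)$. Using $|p|\cos\gamma\ge\sqrt2$, we get
$$\frac{\operatorname{Re}(x\bar q)}{|p|}\ge\frac{|x|^2}2\cos\gamma+\sqrt{\frac23}\Bigl(1-\frac{|x|^2}4\Bigr)\sin\gamma.$$
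The right side is affine in $|x|^2\in[2,4]$. Its values at the endpoints are $\cos\gamma+\sin\gamma/\sqrt6$ and $2\cos\gamma$. Both exceed 1 for $0<\gamma\le\pi/6$. ∎

**Lemma 6.3.** *The following intervals are tame:*

1. *the interval of a side edge that contains no pivot;*
2. *the interval between $q$ and $z$.*

*Proof.* We use the fan of a lower pivot $p$ with run $q_0,q_1,\dots$, so in this proof $\xi_j=q_j/p$. For a member of the run, $\xi_j$ is zero or has argument in $(0,\pi/2]$. It is zero only at an end.

Let $\Pi$ be the open right half-plane. For an interior member $q_j$, (3.2) gives
$$w_j^+=\frac{\xi_j+i}{\xi_{j-1}},\qquad w_j^-=\frac{\xi_{j+1}}{\xi_j+i}.$$
These points lie in $\Pi$, except that $w_j^+=\infty$ if $\xi_{j-1}=0$, and $w_j^-=0$ if $\xi_{j+1}=0$.

(1) Let $q_j$ and $q_{j+1}$ be interior members. The run contains at most one end, so at most one of the four points $w_j^\pm,w_{j+1}^\pm$ is exceptional. A small rotation of $\Pi$ about the fixed points $\pm i$ then contains all four. Apply Lemmas 3.5 and 3.4.

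(2) Here $q_0=x$ and $q_1=q$, and $M_1$ contracts $\Pi$ by Lemma 3.5. Put $\tau=q/x$ and $S=xq/p=1+\xi_0^2+\xi_1^2$. Then
$$M_0M_1=\begin{pmatrix}S\tau&S-1\\S+1&S/\tau\end{pmatrix},$$
and its trace is $z$. By Lemma 6.2, $g:=|S|\cos\arg\tau>1$.

The real part of $M_0M_1(w)$ has the sign of
$$\operatorname{Re}\Bigl[(S\tau w+S-1)\,\overline{\bigl((S+1)w+S/\tau\bigr)}\Bigr]=c_1|w|^2+\operatorname{Re}(c_2w)+c_3.$$
Here $c_1\ge|S\tau|(g-1)>0$ and $\operatorname{Re}c_2=2g^2-1>1$. Since the matrix has determinant 1, we have $|c_2|^2-4c_1c_3=1$. Hence $(\operatorname{Im}c_2)^2<4c_1c_3$, and the form is positive on $\overline\Pi$. So $M_0M_1$ contracts $\Pi$. Apply Lemma 3.4 to $M_0M_1$ and $M_1$. ∎

It remains to treat the interval between $z$ and $x$, which contains infinitely many members of the fan of $x$. When $x$ is close to 2, their values grow at first but then become small again. The next lemma controls all these returns at once.

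**Lemma 6.4.** *The interval between $z$ and $x$ is tame.*

*Proof.* We return to the fan of $x$. We shall find one disc $\Delta$, with $\pm i\in\partial\Delta$, that contains $w_j^\pm$ for all $j\ge m+2$. Lemmas 3.5, 3.4 and 3.3 then finish the proof.

Define
$$W(\zeta)=\frac{\sinh\frac{\zeta+\ell}2}{\sinh\frac{\zeta-\ell}2}=\frac{e^\ell e^\zeta-1}{e^\zeta-e^\ell},\qquad H(\zeta)=b\zeta'-a\zeta''.$$
Then $w_j^-=W(\zeta_j)$, $w_j^+=W(\zeta_j-\pi i)$ and $H(\ell)=0$.

Define $\delta$ by $\tanh(\delta/2)=-i\tanh(\ell/2)$ and $|\delta''|<\pi/2$. Then $W(\delta)=i$ and $\delta'>0$. Also $\tan\delta''=-\tan b\,\sinh a/\sin b$, so $-b\le\delta''<0$. In particular $H(\delta)>0$.

*Step 1: $2H(\zeta_m-\pi i)>H(\delta)$.*

Put $\nu=\frac12(\zeta_m+\zeta_{m+1}-\delta)-\pi i$. We must show that $H(\nu)>0$. Note that $\nu''\le b$.

The Möbius map $w\mapsto xw/(w-i)-i$ fixes $e^{\pm\ell}$ and sends $W(\delta)$ to $W(\ell)=\infty$. It therefore sends $W(\zeta)$ to $W(\zeta-\delta+\ell)$. Apply it to $q/p=W(\zeta_m+\zeta_{m+1})$. With $t=q_2=pq-x=(p^2+q^2)/x$, we obtain
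$$\Lambda:=\frac{\sinh(\nu+\ell)}{\sinh\nu}=\frac{q^2+ix}t.$$
Since $t$ is upper and $\langle t,p\rangle$ is a rung,
$$\operatorname{Im}\frac\Lambda x=\operatorname{Im}\frac{q^2}{p^2+q^2}+\operatorname{Re}\frac1t>0,\qquad\operatorname{Im}(x-\Lambda)=\operatorname{Im}\frac{p^2}t-\operatorname{Re}\frac xt<0.$$
Now $\Lambda/x=\frac12(1+\tanh\ell\coth\nu)$ and $x-\Lambda=\sinh(\nu-\ell)/\sinh\nu$. The two inequalities become
$$\frac{\sinh2\nu'}{\sinh2a}>\frac{\sin2\nu''}{\sin2b},\qquad\frac{\sinh(2\nu'-a)}{\sinh a}>\frac{\sin(2\nu''-b)}{\sin b}.\tag{6.2}$$

If $\nu''>0$, put $s=\nu''/b\in(0,1]$. Then
$$\frac{\sin2sb}{\sin2b}\ge s\ge\frac{\sinh2sa}{\sinh2a},$$
so the first inequality of (6.2) gives $\nu'>sa$.

If $\nu''\le0$, put $s=1-2\nu''/b\ge1$. Then
$$\frac{\sin sb}{\sin b}\le s\le\frac{\sinh sa}{\sinh a},$$
so the second gives $2\nu'-a>-sa$. In both cases $H(\nu)>0$.

*Step 2: the disc.*

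Put $\varphi=\arg(\ell\coth\ell)$. Since $\arg\tanh\ell<\arg\ell<\arg\sinh\ell$, we have $0<\varphi<\arg x\le\pi/6$. Let $\Delta$ be the complement of the closed disc
$$E=\{w:(|w|^2-1)\sin\varphi+2\operatorname{Re}w\,\cos\varphi\le0\}.$$
The circle $\partial E$ passes through $\pm i$, and its direction at $i$ is $ie^{i\varphi}$. The disc $E$ contains $W(0)=-1$. It misses $e^\ell$, and it misses $e^{-\ell}$ because $\tan\varphi<1\le\cos b/\sinh a$.

In the coordinate $e^\zeta$, the set $E$ is thus a Euclidean disc that contains $1$ and misses $0$. The logarithm of such a disc is convex, since it is given by an inequality
$$e^{\zeta'}+k_1e^{-\zeta'}\le k_2\cos(\zeta''-k_3),\qquad k_1,k_2>0.$$
Hence $W^{-1}(E)=C+2\pi i\mathbb Z$, where $C$ is convex, contains $0$, and lies in the strip $|\zeta''|<\pi$. Since $|\delta''|<\pi/2$, we have $\delta\in\partial C$.

A computation gives $(dW/d\zeta)(\delta)=i\coth\ell$. So the tangent to $\partial C$ at $\delta$ is parallel to $\ell$, and by convexity
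$$C\subset\{H\le H(\delta)\}.\tag{6.3}$$

*Step 3: $\zeta_j-k\pi i\notin C$ for all $j\ge m+2$ and $k\in\mathbb Z$.*

Suppose that $k\ge2$. Lemma 6.1(2) and (6.1) give $H(\zeta_0)\le0$. By Step 1,
$$H(\zeta_j-k\pi i)\ge H(\zeta_0-2\pi i)=2H(\zeta_m-\pi i)-H(\zeta_0)>H(\delta),$$
and (6.3) applies.

Suppose that $k\le0$. Lemma 6.1(2) gives $\zeta_j''\ge\pi$, so the point lies above the strip containing $C$.

Suppose that $k=1$, and put $\zeta=\zeta_j-\pi i$. Then $\zeta'>0$ and $\zeta''\ge0$, and we may assume that $\zeta''<\pi$. Direct computation gives
$$|W(\zeta)|>1\iff\sinh a\sinh\zeta'+\sin b\sin\zeta''>0,$$
$$\operatorname{Re}W(\zeta)>0\iff\cos b\cosh\zeta'>\cosh a\cos\zeta''.$$
The first condition holds. The second persists as $j$ increases, so we need only check it for $j=m+2$. In that case
$$W(\zeta)=\frac{z+ix}q=\frac qp+\frac{x^2}{pq}+\frac{ix}q.$$
Since $\arg q>\arg x$, the last term has positive real part. The first two have arguments in $(-\pi/2,\pi/2]$. Thus $W(\zeta)\notin E$.

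Step 3 says that $w_j^\pm\in\Delta$ for all $j\ge m+2$, as required. ∎

Lemmas 6.3 and 6.4 cover the intervals of all side edges. This proves Key Lemma 5.1 in case (a). ∎

## 7. Proof of Key Lemma 5.1 in case (b)

We use two facts from [LS, Key Lemma 6.2, Theorems 8.4 and 8.5]. First, $I_1$ and $I_2$ are tame for $\phi_r$. Second, a slope $s$ in them has $\phi_r(s)=\pm2$ only if, for some $m\ge2$,
$$(r,s)=\Bigl(\frac2{2m+1},\frac1{2m+1}\Bigr)\quad\text{or}\quad\Bigl(\frac m{2m+1},\frac{m+1}{2m+1}\Bigr).$$

**Lemma 7.1.** *In these cases, $|\phi_\theta(s)|\ge2$ for $\theta$ near $(\pi,\pi)$.*

*Proof.* Let $x$ be the pivot $0$ in the first case and $1/2$ in the second. By conjugation we may treat it as upper. Its run $y_0,\dots,y_m$ can be oriented to start at an end. Then $t=y_my_{m+1}-x$ is the value at the other end, and $s=y_{2m+1}$.

Put $\mu=\zeta_m+\zeta_{m+1}$. By (3.1),
$$\cosh\mu=\frac1{\cosh\ell}-\frac t2\tanh^2\ell,\qquad\sinh\zeta_0=\frac{iy_0}2\tanh\ell.$$
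At $(\pi,\pi)$, (6.1) gives $\zeta_0=0$. There we also have $y_{m+1}=iy_m$, that is, $\tanh(\mu/2)=-i\tanh(\ell/2)$. So $\sinh\mu=-i\tanh\ell$ at $(\pi,\pi)$, and nearby
$$\sinh\mu=-i(1+t/x)\tanh\ell+O(t^2).$$
Therefore
$$y_{2m+1}=-2i\coth\ell\,\sinh(\mu-\zeta_0)=-2\Bigl(1+\frac{t+y_0}x\Bigr)+O(t^2+y_0^2).$$
The claim follows, because $t,y_0\ge0$ and $\operatorname{Re}x>0$. ∎

By compactness, it suffices to show that each point of $I_1\cup I_2$ has a neighbourhood that is tame for all $\theta$ near $(\pi,\pi)$. There are three kinds of points.

- At a rational point with $\phi_r\ne\pm2$, use Lemma 3.3.
- At a rational point $s$ with $\phi_r(s)=\pm2$, the values $y_j$ of its fan tend to infinity in both directions. Choose a large $j$ with $|y_j|>|y_{j-1}|>2$, and apply Lemmas 7.1 and 3.2 to $\langle s,y_j\rangle$. Do the same on the other side of $s$.
- At an irrational point, consider the nested Farey edges around it. The values of $\phi_r$ at their endpoints tend to infinity. So one of these edges satisfies the hypotheses of Lemma 3.2 with strict inequalities, and this persists for nearby $\theta$.

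This completes the proofs of Key Lemma 5.1 and Theorem 2.3. ∎

## 8. Application to end invariants

Following [B2, TWZ], a point of $\hat{\mathbb R}$ is an *end invariant* of $\rho$ if it is the limit of a sequence of distinct slopes with bounded traces.

**Theorem 8.1.** *Under (a) or (b), no end invariant of $\rho_\theta$ lies in $I_1\cup I_2$. In particular, Conjecture 9.1 of [LS] holds for every $r=[a_1,\dots,a_n]$ with all $a_i\ge4$.*

*Proof.* Key Lemma 5.1 excludes the interior points. The four endpoints are inner vertices, so their values are not real, and Lemma 3.3 excludes them. ∎

## 9. Further discussion

Theorem 2.2 and the reduction in Section 5 hold for all hyperbolic 2-bridge links. What is missing for links with some $a_i\le3$ is Key Lemma 5.1 away from $(\pi,\pi)$. Lemma 6.2 does not extend to all of them: for the figure-eight knot, $\operatorname{Re}(x\bar q)=\sqrt3/2$ while $|p|=1$. Those links will need other contracted regions. We have also constructed only the holonomy representations, and have not addressed the Ford domains described in [ASWY].
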